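\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\renewcommand{\thesubsection}{\arabic{subsection}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\D}{\mathrm d}
\newcommand*{\E}{\mathrm e}
\newcommand*{\I}{\mathrm i}
\newcommand*{\ccal}{\mathcal C}
\newcommand*{\dcal}{\mathcal D}
\newcommand*{\pcal}{\mathcal P}
\newcommand*{\scal}{\mathcal S}
\newcommand*{\sfr}{\mathfrak S}
\newcommand*{\xfr}{\mathfrak X}
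\newcommand*{\nfr}{\mathfrak N}
\newcommand*{\zfr}{\mathfrak Z}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title{Extending positive definiteness from arbitrary subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 43A35, 44A60 Secondary 14P99}
\keywords{Positive definite mapping, completely positive mapping,
semiperfect semigroup, truncated moment problems, sums of squares}

\begin{abstract}
Cicho\'n, Stochel and Szafraniec proved that positive definite
extendibility, integral representability, complete positivity and complete
f-positivity are equivalent for form-valued mappings on a symmetric subset
$T$ of an operator semiperfect $*$-semigroup, provided $T$ contains all
Hermitian elements. For finitely generated semigroups we find all sets $T$ on
which this equivalence holds, and we prove that the last two properties are
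equivalent on every $T$. For arbitrary semigroups we find all symmetric sets
containing the unit which can replace the set of Hermitian elements. The
applications concern:
\begin{itemize}
\item complex and real moment problems with missing data,
\item approximation by sums of squares without new terms,
\item the failure of the strip theorem for $2\times2$ matrices.
\end{itemize}
\end{abstract}
\maketitle

\subsection*{Introduction}
Suppose that a mapping with values in sesquilinear forms is known only on a
subset $T$ of a commutative $*$-semigroup. If it is to come from a measure, it
must be nonnegative on the pointwise nonnegative matrix polynomials built from
$T$. If it is to have a positive definite extension, it must be nonnegative on
those among them which are sums of squares. These two tests are called
complete positivity and complete f-positivity. The main theorem of Cicho\'n,
Stochel and Szafraniec \cite[Theorem 14]{css}, which builds on \cite{ss1,ss2},
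says that on an operator semiperfect semigroup either test gives both the
extension and the measure, as long as $T$ is symmetric and contains every
Hermitian element. Examples in \cite{css} show that some assumption on $T$ is
needed. The aim of this paper is to find the right one.

Riesz--Haviland theorems for polynomial moments with missing data were studied
further in \cite{css2}; see \cite{dd} for gaps in one variable and \cite{cz}
for complete operator-valued data. As far as we know, the sets $T$ for which
the theorem of \cite{css} holds have not been determined, even for the
semigroup $\nfr_+$ of the complex moment problem.

Our main result, Theorem \ref{main}, determines them for every finitely
generated operator semiperfect semigroup. They are the symmetric sets which
satisfy finitely many explicit equalities between convex sets. It also shows
that complete positivity and complete f-positivity are equivalent with no
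assumption on $T$ at all. The proof has two parts. Theorem \ref{rh} describes
the sets on which the Riesz--Haviland criterion is valid, and does not need
semiperfectness. Theorem \ref{pos} says that a nonnegative matrix polynomial
becomes a sum of squares after an arbitrarily small perturbation of terms
which already occur in it.

The unconditional equivalence of the two tests is false without finite
generation (Example \ref{inf}). For arbitrary semigroups we determine instead,
in Theorem \ref{gen}, exactly which symmetric sets containing the unit can
take over the role of the Hermitian elements. For instance, the unit and one
positive power of each $s^*s$ are enough.

Several tools are borrowed. Extension from cofinal subspaces goes back to
M.~Riesz and, for forms, to Powers \cite{pow}. Mediated sets and the use of
Newton polytopes are adapted from Reznick \cite{rez1,rez2}. Fixing the values
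of bounded elements is the idea of Schm\"udgen's fibre theorem \cite{sch},
carried out here with pure states as in \cite{bss}. The stepwise extension in
Lemma \ref{step} follows Friedrich \cite{fr}. The closest predecessors of
Theorem \ref{pos} are the results for cylinders in \cite{km,vp}. Finitely
generated semiperfect semigroups were analysed in depth by Bisgaard
\cite{bis1,bis2}; Lemmas \ref{fin} and \ref{supp}\,(a) belong to that circle
of results, although we prove them directly.

\section*{\sc General criteria}
Throughout, $\sfr$ is a commutative $*$-semigroup with unit $\varepsilon$, and
$\xfr$ is the set of its characters, that is, of unital $*$-homomorphisms into
$(\cbb,\cdot)$. As in \cite[Theorem 14]{css}, we assume that $\xfr$ separates
the points of $\sfr$. The functions $\chi\mapsto\chi(s)$ are then linearly
independent \cite[Proposition 2]{css}, and we identify $s$ with its function.
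Thus $\varepsilon=1$, $s^*=\bar s$ and $s^*s=|s|^2$. Elements of the last form
are called \emph{Hermitian squares}. For $T\subset\sfr$, let $\pcal_T$ be the
linear span of $T$ and let $T_+$ be the set of members of $T$ which are
nonnegative on $\xfr$. Put $\pcal=\pcal_\sfr$. An element of $\sfr$
\emph{occurs} in $p\in\pcal$, or in a matrix over $\pcal$, if its coefficient
is nonzero.

\subsection{Positivity conditions}
For square matrices over $\pcal$, including those of size one, write
$p\preccurlyeq q$ if $q-p=PP^*$ for some rectangular matrix $P$ over $\pcal$.
If $E_{kl}$ are the matrix units, then
\begin{equation}\label{amgm}
\zeta t\bar uE_{kl}+\bar\zeta\bar tuE_{lk}\preccurlyeq(|t|^2+|u|^2)I,
\qquad t,u\in\sfr,\ |\zeta|=1.
\end{equation}

Let $\scal(\dcal)$ be the space of sesquilinear forms on a complex linear
space $\dcal$, and let $T\neq\varnothing$. A mapping
$\varPhi\colon T\to\scal(\dcal)$ is always extended to $\pcal_T$ by linearity.
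It is \emph{completely positive} if
\begin{equation}\label{cp}
\sum_{k,l=1}^m\varPhi(p_{kl})(f_k,f_l)\Ge0,\qquad f_1,\dots,f_m\in\dcal,
\end{equation}
for every matrix $p=[p_{kl}]_{k,l=1}^m$ over $\pcal_T$ which is nonnegative at
each point of $\xfr$. It is \emph{completely f-positive} if \eqref{cp} holds
for every matrix $p\succcurlyeq0$ over $\pcal_T$. For $\dcal=\cbb$ it suffices
in both cases to take $m=1$. A mapping on $\sfr$ is \emph{positive definite}
if \eqref{cp} holds for all matrices $[s_k\bar s_l]$ with $s_k\in\sfr$. A
\emph{semispectral measure} is an $\scal(\dcal)$-valued set function $\mu$, on
the $\sigma$-algebra generated by the functions in $\sfr$, such that each
$\mu_f=\mu(\cdot)(f,f)$ is a finite positive measure.

The labels (i)--(iv) always refer to the conditions of
\cite[Theorem 14]{css}:
\begin{enumerate}
\item[(i)] $\varPhi$ has a positive definite extension to $\sfr$,
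\item[(ii)] there is a semispectral measure $\mu$ with
$\varPhi(t)=\int t\,\D\mu$ for $t\in T$,
\item[(iii)] $\varPhi$ is completely positive,
\item[(iv)] $\varPhi$ is completely f-positive.
\end{enumerate}
The determining set which appears in (iv) in \cite{css} can be taken to be
$\xfr$, by \cite[Proposition 10]{css}. The implications (i)$\Rightarrow$(iv)
and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) always hold; see
\cite[Lemma 12]{css} for (ii)$\Rightarrow$(iii). A mapping on all of $\sfr$
satisfying (ii) is a \emph{moment mapping}. The semigroup is \emph{operator
semiperfect} if all positive definite mappings are moment mappings, and
\emph{semiperfect} if this holds for $\dcal=\cbb$. In the operator semiperfect
case we therefore have
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

\begin{lem}\label{riesz}
Let $\mathcal V\subset\mathcal W$ be linear spaces of functions closed under
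conjugation. Let $\ccal_m$, $m\Ge1$, be convex cones of Hermitian $m\times m$
matrices over $\mathcal W$ such that $\alpha\ccal_m\alpha^*\subset\ccal_n$ for
all scalar $n\times m$ matrices $\alpha$. Suppose that for every Hermitian
$m\times m$ matrix $p$ over $\mathcal W$ there is
$v\in\mathcal V\cap\ccal_1$ with $vI-p\in\ccal_m$. If a linear mapping
$\varPhi\colon\mathcal V\to\scal(\dcal)$ satisfies \eqref{cp} for all members
of the cones with entries in $\mathcal V$, then it has a linear extension to
$\mathcal W$ satisfying \eqref{cp} for all members of the cones.
\end{lem}

\begin{proof}
Fix a Hamel basis $\{e_i\}$ of $\dcal$. The formula
$L(p)=\sum\varPhi(p_{ij})(e_i,e_j)$ identifies linear mappings into
$\scal(\dcal)$ with linear functionals on finitely supported matrices.
Condition \eqref{cp} becomes nonnegativity of $L$ on the cone formed by the
$\ccal_m$. Since $p=vI-(vI-p)$, the functional $L$ is real on Hermitian
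matrices over $\mathcal V$. These majorize all Hermitian matrices over
$\mathcal W$, so the M.~Riesz extension theorem applies.
\end{proof}

\subsection{Mediated sets}
Call $c\in E\subset\sfr$ \emph{exposed in $E$} if $\bar tu=|c|^2$ with
$t,u\in E$ forces $t=u$. Given $D\subset\sfr$, call a finite set $E$
\emph{$D$-mediated} if $|c|^2\in D$ for every $c$ exposed in $E$. Let $H(D)$
be the set of all $s\in\sfr$ such that $|s|^2\preccurlyeq v$ for some
nonnegative combination $v$ of Hermitian squares belonging to $D$. Note that
$H(\varnothing)=\varnothing$.

\begin{lem}\label{exposed}
If the members of $E\subset\sfr$ have only finitely many different moduli and
$E\not\subset H(D)$, then some $c\in E\setminus H(D)$ is exposed in $E$.
\end{lem}

\begin{proof}
Suppose not. Let $a_1,\dots,a_n$ be the different functions $|c|^2$,
$c\in E\setminus H(D)$, and write $a_i=\bar t_iu_i$ with distinct
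$t_i,u_i\in E$. Then
\[
\tfrac12|t_i-u_i|^2=\tfrac12|t_i|^2+\tfrac12|u_i|^2-a_i
=\sum_jA_{ij}a_j+h_i-a_i,
\]
where $h_i$ collects the terms coming from $H(D)$. The matrix $A$ is
substochastic, and $h_i=0$ whenever its $i$th row has sum $1$.

If $A$ has spectral radius $1$, the Perron--Frobenius theorem gives a nonzero
row vector $\pi\Ge0$ with $\pi A=\pi$. Every row of $A$ with $\pi_i>0$ then
has sum $1$. Hence $\sum\pi_i|t_i-u_i|^2=0$, which is impossible. So
$(I-A)^{-1}=\sum_kA^k$ exists and has nonnegative entries. It follows that
$a_i\preccurlyeq\sum_j(I-A)^{-1}_{ij}h_j$ for all $i$. This means that
$E\subset H(D)$, a contradiction.
\end{proof}

\begin{thm}\label{gen}
For a symmetric set $D\subset\sfr$ containing $\varepsilon$ the following
conditions are equivalent{\rm:}
\begin{enumerate}
\item[(a)] every element of $\sfr$ belongs to a $D$-mediated set,
\item[(b)] {\rm(iv)} implies {\rm(i)} for every mapping on every symmetric
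set $T\supset D$,
\item[(c)] the same holds for scalar functions.
\end{enumerate}
In particular, if $\sfr$ is operator semiperfect, then {\rm(i)--(iv)} are
equivalent on every symmetric set $T\supset D$ if and only if {\rm(a)} holds.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) By Lemma \ref{exposed}, every $D$-mediated set is
contained in $H(D)$. So $H(D)=\sfr$. In view of \eqref{amgm}, Lemma
\ref{riesz} applies to $\pcal_T\subset\pcal$ and the cones
$\{p\succcurlyeq0\}$. The resulting extension is positive definite.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a) Let $s\in\sfr$ and $a=|s|^2$. If $a\in D$, then $\{s\}$ is
$D$-mediated. Otherwise let $\varphi=0$ on $D$ and $\varphi(a)=1$. A positive
definite function vanishing at $\varepsilon$ is zero, so by (c) $\varphi$ is
not completely f-positive. Hence there are $q_j\in\pcal$ with
$v=|s|^2+\sum|q_j|^2\in\pcal_D$. Let $E$ consist of $s$ and all elements
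occurring in the $q_j$. If $c$ is exposed in $E$, then $|c|^2$ has a positive
coefficient in $v$, and so belongs to $D$.
\end{proof}

Condition (a) holds whenever $D$ contains $\varepsilon$ and a positive power
of each Hermitian square. Indeed, let $|s|^{2n}\in D$ and
$E=\{s^j\bar s^k\colon j+k\Le n\}$. If $c=s^j\bar s^k$ is exposed and
$0<r=j+k<n$, then $s^{r-1}=s^r\bar s$, whence $|c|^2=|s|^{2n}$. Thus $E$ is
$D$-mediated. The case $n=1$ already contains \cite[Theorem 14]{css}.

\subsection{Faces and Newton polytopes}
\emph{From here until Example \ref{inf}, $\sfr$ is finitely generated.}
Evaluation at generators identifies $\xfr$ with a real algebraic subset of
some $\cbb^k$, and our measures are Borel measures.

The sets $F=\{s\colon\chi(s)\ne0\}$, $\chi\in\xfr$, are the \emph{faces} of
$\sfr$; we call $F$ the support of $\chi$. The indicator $1_F$ of a face is a
character. A face is generated by the generators it contains, so there are
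finitely many faces. The smallest face $F_t$ containing $t$ consists of the
elements which are nonzero wherever $t$ is nonzero.

The real functions $\xi$ on $F$ with $\xi(st)=\xi(s)+\xi(t)$ and
$\xi(\bar s)=\xi(s)$ are described by integer linear equations in their values
at generators. So they have a finite basis of integer-valued functions. We
assemble such a basis into a mapping $\ell_F\colon F\to\zbb^d$, where $d\Ge0$
depends on $F$. The set $K_F=\conv\ell_F(F)$ is a polyhedral cone. The
nonnegative characters with support $F$ are
\[
\rho_{F,x}(s)=\E^{\is x{\ell_F(s)}}\ \ (s\in F),\qquad
\rho_{F,x}(s)=0\ \ (s\notin F),\qquad x\in\rbb^d.
\]
If $\chi\in\xfr$ has no zero on $F$, then $|\chi|$ agrees on $F$ with one of
them. In particular, the function $|t|$ is determined by $F_t$ and
$\ell_{F_t}(t)$.

\begin{lem}\label{newton}
{\rm(a)} Let $D$ be finite and $|t|\Le M\sum_{a\in D}|a|$ for a constant $M$.
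Then $\ell_F(t)\in\conv\ell_F(D\cap F)$ for every face $F\ni t$. Moreover,
$|t|$ is majorized by a convex combination of the functions $|a|$,
$a\in D\cap F_t$.

{\rm(b)} Let $p\in\pcal$ be nonnegative and let $D$ be the set of elements
occurring in $p$. Then $|t|\Le\sum_{a\in D_+}a$ for all $t\in D$.
\end{lem}

\begin{proof}
(a) Evaluating at $\rho_{F,nx}$ and letting $n\to\infty$ shows that no $x$
strictly separates $\ell_F(t)$ from $\ell_F(D\cap F)$. For the second
assertion take $F=F_t$ and use the inequality of arithmetic and geometric
means at the points where $t\ne0$.

(b) For a nonnegative character $\rho$ not vanishing identically on $D$, let
$D(\rho)$ be the set of points where $\rho|_D$ attains its maximum. It
suffices to show that $D(\rho)$ meets $D_+$.

Suppose two members of $D(\rho)$ have different moduli, and choose a
nonnegative character $\sigma$ distinguishing them. For large $n$,
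$D(\rho^n\sigma)$ is the set where $\sigma|_{D(\rho)}$ is largest, which is a
proper subset of $D(\rho)$. Repeating this, we may assume that all members of
$D(\rho)$ have the same modulus $|c|$. Let $p_0\ne0$ be the part of $p$
involving $D(\rho)$. Then
$p_0(\chi)=\lim_n\rho(c)^{-n}p(\rho^n\chi)\Ge0$.

Let $U$ be the compact group of characters of modulus $1_{F_c}$. If
$\chi(c)\ne0$, then $u=1_{F_c}\chi/|\chi|$ belongs to $U$, and
$\chi(t)=|\chi(c)|u(t)$ for $t\in D(\rho)$. So $p_0$ does not vanish
identically on $U$, and its Haar integral is positive. Therefore some
$a\in D(\rho)$ equals $1$ on $U$. The same formula shows that $a\Ge0$ on
$\xfr$.
\end{proof}

\subsection{Admissible sets}
A face $F$ is \emph{essential} for $T$ if $T\cap F\ne\varnothing$ and
$1_F|_T$ is not a nonnegative combination of the functions $1_{F'}|_T$, where
$F'$ runs over the faces properly contained in $F$. An essential face is the
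smallest face containing $T\cap F$. If $\varepsilon\in T$, the converse is
also true, as evaluation at $\varepsilon$ shows. We call $T$
\emph{admissible} if it is symmetric and
\begin{equation}\label{adm}
\conv\ell_F(T_+\cap F)=K_F\cap\aff\ell_F(T\cap F)
\quad\text{for every essential face }F.
\end{equation}
Here $\aff$ is the affine hull. The condition does not depend on the bases
used to define $\ell_F$.

\begin{thm}\label{rh}
Let $\sfr$ be finitely generated. For a nonempty set $T\subset\sfr$ the
following conditions are equivalent{\rm:}
\begin{enumerate}
\item[(a)] $T$ is admissible,
\item[(b)] for every $\dcal$, every completely positive mapping
$T\to\scal(\dcal)$ is the restriction of a moment mapping.
\end{enumerate}
\end{thm}

\begin{proof}
When an essential face $F$ is fixed, we write $\ell=\ell_F$ and
$T_F=T\cap F$. We denote the right-hand side of \eqref{adm} by $Q$, and the
linear space parallel to $\aff\ell(T_F)$ by $V$.

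(a)$\Rightarrow$(b) Fix an essential face $F$. The polyhedron $Q$ equals
$Q_0+R$, where $Q_0$ is a polytope and $R=K_F\cap V$. Let $\chi$ have support
$F$, so that $|\chi|=\rho_{F,x}$ for some $x$. Let $r$ be the point of $R$
nearest to $x$, and put $y=x-r$. Then $\is yr=0$ and $\is y\cdot\Le0$ on $R$.
Thus $\is y\cdot$ attains its maximum over $Q$ at some $q_0\in Q_0$. By
Farkas' lemma,
\[
y=y'+z,\qquad z\perp V,\qquad \is{y'}\cdot\Le0\text{ on }K_F,\qquad
\is{y'}{q_0}=0 .
\]
Put $\chi'=\chi\rho_{F,-z}$. Then $\chi'|_T$ is a positive multiple of
$\chi|_T$, and $|\chi'|=\rho_{F,y'+r}$.

Given $s\in F$, let $N=\|\ell(s)\|+\max_{Q_0}\|\cdot\|$ and
$q=q_0+Nr/\|r\|$, with $q=q_0$ if $r=0$. Since $\is{y'}r=0$,
\[
\is{y'+r}{\ell(s)}\Le\|r\|\,\|\ell(s)\|\Le\is r{q_0}+N\|r\|=\is{y'+r}q .
\]
The point $q$ lies in the polytope $Q\cap[-2N,2N]^d$, which does not depend on
$\chi$. By \eqref{adm}, this polytope lies in the convex hull of finitely many
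points $\ell(a_i)$ with $a_i\in T_+\cap F$. Hence
$|\chi'(s)|\Le\sum_i\chi'(a_i)$. For $s\notin F$ we have $\chi'(s)=0$.

Let $Z$ be the set of all the characters $\chi'$, for all essential faces. We
have shown that each $|s|$ is majorized on $Z$ by a finite sum of members of
$T_+$. Furthermore, for every $\chi\in\xfr$ the function $\chi|_T$ is a
nonnegative combination of restrictions of members of $Z$. This follows by
induction on the support $F$ of $\chi$: if $F$ is not essential, then
$\chi|_T$ is a nonnegative combination of the functions $(\chi1_{F'})|_T$ with
$F'\subsetneq F$. Consequently, a matrix over $\pcal_T$ which is nonnegative
on $Z$ is nonnegative on $\xfr$.

Let $\varPhi$ be completely positive. Apply Lemma \ref{riesz} to $\pcal_T$,
the space $\mathcal W$ of continuous functions of polynomial growth on
$\xfr\subset\cbb^k$, and the cones of Hermitian matrices nonnegative on $Z$.
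We get an extension $\varPsi$ such that each $\varPsi(\cdot)(f,f)$ is a
positive functional on $\mathcal W$. The Riesz representation theorem, its
uniqueness part and polarization give a semispectral measure $\mu$
representing $\varPsi$ on compactly supported functions. Choose such functions
$0\Le\eta_n\uparrow1$ with $\eta_n(\chi)=1$ for $\|\chi\|\Le n$. For
$0\Le g\in\mathcal W$ we have $0\Le g-\eta_ng\Le n^{-1}\|\cdot\|g$. So $\mu$
represents $\varPsi$ on all of $\mathcal W$.

(b)$\Rightarrow$(a) We proceed in three steps.

\emph{Step 1: $\pcal_T$ is spanned by its nonnegative members.} Otherwise some
linear functional $\varphi$ vanishes on them while $\varphi(t)=1$ for some
$t\in T$. By polarization, $\varphi$ vanishes on the entries of every
nonnegative matrix over $\pcal_T$. So $\varphi(\cdot)\beta$ is completely
positive for every form $\beta$. A moment mapping $\varPsi$ extending it
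satisfies
\[
|\beta(f,g)|^2\Le\varPsi(|t|^2)(f,f)\,\varPsi(\varepsilon)(g,g).
\]
Let $\dcal$ consist of the pairs $(x,y)$ of complex sequences with $x$
finitely supported, and let
$\beta((x,y),(x',y'))=\sum(x_n\bar y_n'+y_n\bar x_n')$. Let $e_n$ be the unit
sequences. Taking $f_n=(e_n,0)$ and $g=(0,y)$ with
$|y_n|^2=n(1+\varPsi(|t|^2)(f_n,f_n))$ gives a contradiction.

It follows that $T$ is symmetric and that each $t\in T$ occurs in a
nonnegative member of $\pcal_T$. Fix an essential face $F$. By Lemma
\ref{newton}, $\conv\ell(T_F)=\conv\ell(T_+\cap F)$, and each $|t|$,
$t\in T_F$, is majorized by a convex combination of members of $T_+\cap F$.

Let $\mathcal M$ be the set of positive measures $\mu$ which integrate all of
$\sfr$ and satisfy $\int t\,\D\mu=1$ for $t\in T_F$.

\emph{Step 2: if $\mu\in\mathcal M$, then the functions in $T_F$ are
nonnegative and equal to each other $\mu$-almost everywhere.} The majorization
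gives $\int|t|\,\D\mu\Le1=\int t\,\D\mu$, so $t\Ge0$ almost everywhere. Call
two members of $T_F$ equivalent if they agree almost everywhere for every
$\mu\in\mathcal M$, and let $P$ be an equivalence class.

The restrictions to $T$ of scalar moment mappings form a convex cone closed
under products. By (b), it is also closed under pointwise limits. Let
$\mathcal G$ be the set of functions $g\colon T_F\to[0,1]$ such that both $g$
and $1-g$, extended by zero to $T$, belong to this cone. Then $\mathcal G$ is
closed under pointwise limits. It is closed under products because
$1-gg'=(1-g)+g(1-g')$. If $g\in\mathcal G$ and $h\colon[0,1]\to[0,1]$ is
continuous, then the Bernstein sums
$\sum_jh(j/n)\binom njg^j(1-g)^{n-j}$ belong to $\mathcal G$, and hence so
does $h\circ g$. Therefore $\mathcal G$ contains the indicators of the level
sets of its members, and of all intersections of such sets. It contains the
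functions $t\mapsto\int_\sigma t\,\D\mu$, for $\mu\in\mathcal M$ and Borel
sets $\sigma$, and $P$ is an intersection of their level sets. Thus
$1_P\in\mathcal G$.

Let $\nu$ and $\nu'$ be measures for $1_P$ and $1-1_P$. Then
$\nu+\nu'\in\mathcal M$. So, $\nu$-almost everywhere, the members of $P$
coincide and the members of $T_F\setminus P$ are nonnegative, hence zero. As
$T$ is countable, some character is nonzero on $P$ and zero on
$T_F\setminus P$. Intersecting its support with $F$ gives a face
$F_P\subset F$ with $T\cap F_P=P$. There are thus finitely many classes, and
$1_F|_T=\sum_P1_{F_P}|_T$. Since $F$ is essential, there is only one class.

\emph{Step 3: $Q\subset\conv\ell(T_F)$.} Suppose that
$q\in Q\setminus\conv\ell(T_F)$. List $T_F$ as $t_1,t_2,\dots$, allowing
repetitions. By separation there are distinct $x_n\in V$ with
$\is{x_n}{\ell(t_i)-q}\Le-n$ for $i\Le n$. Put
$\gamma_n=\E^{-\is{x_n}q}\rho_{F,x_n}$. The convergent series
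\[
\varPhi(t)(f,g)=\sum_n\gamma_n(t)f_n\bar g_n,\qquad t\in T,
\]
defines a completely positive mapping, with $\dcal$ the space of bounded
sequences. Let $\mu$ be the semispectral measure given by (b). Let $Z_n$ be
the set of characters $\chi$ such that $\chi=c(\chi)\gamma_n$ on $T_F$ for
some $c(\chi)>0$. These Borel sets are disjoint, because the $x_n$ are
distinct points of $V$.

Fix $a\in T_+\cap F$ and $f=(1,1,\dots)$. A positive multiple of the image of
$\mu_{e_n}$ under $\chi\mapsto\chi\rho_{F,-x_n}$ belongs to $\mathcal M$. By
Step 2, $a=0$ $\mu_{e_n}$-almost everywhere off $Z_n$. The Cauchy--Schwarz
inequality, used off $Z_n$ and on $Z_n$, gives
\[
\gamma_n(a)^2=|\varPhi(a)(f,e_n)|^2
=\Big|\int_{Z_n}a(\chi)\,\mu(\D\chi)(f,e_n)\Big|^2
\Le\gamma_n(a)\int_{Z_n}a\,\D\mu_f .
\]
Hence $\int_{Z_n}c\,\D\mu_f\Ge1$ for all $n$.

A character $\chi\in Z_n$ has no zero on $T_F$, hence none on $F$. So
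$|\chi|=\rho_{F,x}$ on $F$ for some $x$. The affine functions $\is x\cdot$ and
$\log c(\chi)+\is{x_n}{\,\cdot-q}$ agree on $\ell(T_F)$, and therefore at $q$.
Thus $c(\chi)=\E^{\is xq}$. Writing $q\in K_F$ as a convex combination of
points $\ell(s_i)$, $s_i\in F$, we obtain $c\Le\sum_i|s_i|$ on every $Z_n$. So
some $s_i$ is not $\mu_f$-integrable, a contradiction. This proves
\eqref{adm}.
\end{proof}

\subsection{Sums of squares}
Let $B$ be the $*$-subsemigroup of all $b\in\sfr$ such that $|b|$ takes only
the values $0$ and $1$. A set $E\subset\sfr$ is \emph{invariant} if
$BE\subset E$. The sets $H(D)$ are invariant, since
$|s|^2-|bs|^2=|s-|b|^2s|^2$. A \emph{class} will now mean a set of the form
$\{t\in\sfr\colon|t|=|c|\}$. Classes are symmetric, and if one member of a
class is exposed in a union of classes, then all are. We write
$E^2=\{tu\colon t,u\in E\}$.

\begin{lem}\label{chain}
For every finite $D\subset\sfr$ there is a finite or infinite chain
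$\varnothing=E_0\subset E_1\subset\cdots$ of invariant sets with union $\sfr$,
one of which is $H(D)$, such that each $E_j\setminus E_{j-1}$ is a single
class, exposed in $E_j$.
\end{lem}

\begin{proof}
If $s\in H(D)$ and $F=F_s$, then $2\ell_F(s)\in\conv\ell_F(D\cap F)$ by Lemma
\ref{newton}\,(a). So $H(D)$ is a finite union of classes. Choose finite sets
$\varnothing=D_0\subset D_1=D\subset D_2\subset\cdots$ with union $\sfr$. By
Lemma \ref{exposed}, we can pass from $H(D_{i+1})$ down to $H(D_i)$ by
removing one exposed class at a time.

Each removal preserves invariance. Indeed, let $c$ be exposed in an invariant
set $E$, and let $|bt|=|c|$ with $b\in B$ and $t\in E$. Then
$|c|^2=\bar t\cdot|b|^2t$. Hence $t=|b|^2t$, and so $|t|=|c|$.
\end{proof}

Fix such a chain, and put $a_j=|c|^2$ for $c\in E_j\setminus E_{j-1}$. Fix
also a character $\lambda$ of $B$. It is unimodular on
$B_\lambda=\{b\colon\lambda(b)\ne0\}$. Let $J$ be the ideal of $\pcal$
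generated by the functions $b-\lambda(b)$, and let $N_j$ be the image of
$\pcal_{E_j}$ in $\pcal/J$.

A scalar or form-valued mapping $\psi$ on an invariant set $E$ is
\emph{covariant} if $\psi(bs)=\lambda(b)\psi(s)$. It has a \emph{canonical
extension} to $\sfr$: put $\psi(s)=\psi(bs)/\lambda(b)$ if $bs\in E$ for some
$b\in B_\lambda$, and $\psi(s)=0$ otherwise. This does not depend on the
choice of $b$. The extension is covariant; for $\lambda(b)=0$ one uses
$b=|b|^2b$. It therefore vanishes on $J$. If $E$ is symmetric and $\psi$ is
\emph{Hermitian}, that is, $\psi(\bar s)(f,g)=\overline{\psi(s)(g,f)}$, then
the extension is Hermitian too.

\begin{lem}\label{delta}
For each $j\Ge1$ there is a covariant Hermitian function
$\delta_j\colon\sfr\to\cbb$ such that{\rm:}
\begin{enumerate}
\item[(a)] if $\delta_j(s)\ne0$, then $bs=a_j$ and
$\delta_j(s)=1/\lambda(b)$ for some $b\in B_\lambda$,
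\item[(b)] $\delta_j$ vanishes on $E_{j-1}E_j$,
\item[(c)] the form $\delta_j(q\bar q')$ on $N_j$ is nonnegative and has
kernel $N_{j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N_j=N_{j-1}$, take $\delta_j=0$. Otherwise put $C=E_j\setminus E_{j-1}$
and $a=a_j$. If $ba=b'a$ with $b,b'\in B$, then $\lambda(b)=\lambda(b')$.
Indeed, $bt=b't$ for all $t\in C$, so the contrary would give $C\subset J$.
Also $|b|^2a=a$ for $b\in B_\lambda$, since the contrary would give
$bC\subset E_{j-1}$ and again $N_j=N_{j-1}$.

Let $\delta_j$ be the canonical extension of the function
$ba\mapsto\lambda(b)$ on $Ba$. If $\delta_j(s)\ne0$, then $bs=b'a$ with
$b,b'\in B_\lambda$, so $\bar b'bs=a$. This gives (a).

Suppose $t,u\in E_j$ and $\delta_j(\bar tu)\ne0$. Then $\bar t\cdot bu=a$ for
some $b\in B_\lambda$. As $C$ is exposed, $t=bu\in C$. As $E_{j-1}$ is
invariant, $u\in C$. This gives (b), and shows that $t$ and $u$ are
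proportional modulo $J$. So any members of $C$ forming a basis of
$N_j/N_{j-1}$ are orthonormal for the form in (c).
\end{proof}

We need the spaces $N_j$ to be finite dimensional. For this we use a theorem
of Scheiderer \cite[Theorem 5.4]{sche}.

\begin{thmA}
Let $\mathcal R$ be a finitely generated reduced commutative real algebra.
Suppose that every linear functional nonnegative on squares is given by a
positive measure on the real points of $\mathcal R$. Suppose also that for
every finite dimensional subspace $\mathcal U$ there is a finite dimensional
subspace $\mathcal U'$ such that every sum of squares in $\mathcal U$ is a sum
of squares of members of $\mathcal U'$. Then the set of real points of
$\mathcal R$ has dimension at most one.
\end{thmA}

\begin{lem}\label{fin}
If $\sfr$ is semiperfect, then every class is covered by finitely many sets
$Bs$. In particular, the spaces $N_j$ are finite dimensional for every
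$\lambda$.
\end{lem}

\begin{proof}
By induction on the number of faces, we prove this together with the following
statement:
\begin{equation}\label{phase}
\text{for each $s\in\sfr$ there are $n\Ge1$ and $b\in B$ with }
s^{2n}=b|s|^{2n}.
\end{equation}
Characters and positive definite functions extend by zero from a face to
$\sfr$, so faces are semiperfect. We may therefore assume that \eqref{phase}
holds whenever $F_s\ne\sfr$.

Consider the class of $c$. Let $\varOmega=\{\chi\colon\chi(c)\ne0\}$, and let
$G$ be the set of $g\in\sfr$ with $|g|=1$ on $\varOmega$. Dickson's lemma,
applied to the exponents of the generators, shows that the class is covered by
finitely many sets $s_iG$ with $|s_i|=|c|$. The restrictions $G|_\varOmega$
form a subgroup of the abelian group generated by $F_c|_\varOmega$, so they
form a finitely generated group. If $g\in G$ and $F_g=\sfr$, then $g$ vanishes
off $\varOmega$, so $g\in B$. For all other $g\in G$ we have \eqref{phase}.
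Thus each member of $G|_\varOmega$ has a positive power in the subgroup
$(B\cap G)|_\varOmega$. This subgroup therefore has finite index, which proves
the covering property for $\sfr$.

It remains to prove \eqref{phase} when $F_s=\sfr$. Take $\lambda\equiv1$, and
let $\mathcal R$ be the Hermitian part of $\pcal/J$. Its set of real points is
$\xfr_1=\{\chi\in\xfr\colon\chi|_B=1\}$. A functional on $\mathcal R$ which is
nonnegative on squares has a representing measure $\mu$ on $\xfr$, by
semiperfectness. This measure is carried by $\xfr_1$, since
$\int|1-b|^2\,\D\mu=0$ for $b\in B$. Next, suppose that $\sum q_i^2$ lies in
the image of $\pcal_{E_n^2}$, where $q_i\in\mathcal R\cap N_j$ and $j>n$.
Applying $\delta_j$ shows that $q_i\in N_{j-1}$. By repetition, all $q_i$ lie
in the finite dimensional space $N_n$. The case $n=0$ shows that $\mathcal R$
is reduced. By Theorem A, $\dim\xfr_1\Le1$.

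Let $F_s=\sfr$. If $\ell_\sfr(s)=0$, then $s\in B$ and \eqref{phase} is clear.
Assume $\ell_\sfr(s)\ne0$. Let $U$ be the compact group of unimodular
characters, and put $U_1=U\cap\xfr_1$. The set $\xfr_1$ contains all products
$u\rho_{\sfr,x}$ with $u\in U_1$. If $s$ mapped $U_1$ onto the unit circle
$\tbb$, then $s(\xfr_1)$ would contain $\cbb\setminus\{0\}$. This is
impossible for a polynomial image of a set of dimension at most one. So
$s(U_1)$ is a finite group, and $s^{2n}=1$ on $U_1$ for some $n\Ge1$. Since
$U_1$ is the annihilator of the group $B|_U$, Pontryagin duality gives
$b\in B$ with $s^{2n}=b$ on $U$. If $\chi(s)\ne0$, then $\chi/|\chi|\in U$,
and \eqref{phase} follows.
\end{proof}

Let $e_1,\dots,e_m$ be the standard basis of $\cbb^m$. A covariant Hermitian
mapping $\psi\colon E_j^2\to\scal(\cbb^m)$ defines the Hermitian form
$\sum_{k,l}\psi(q_k\bar q_l')(e_k,e_l)$ on $N_j^m$. We say that $\psi$ is
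\emph{strict on $E_j$} if this form is positive definite.

\begin{lem}\label{step}
Let $\sfr$ be semiperfect. If a covariant Hermitian mapping $\psi$ on $\sfr$
is strict on $E_{j-1}$, then $\psi+M\delta_j\is\cdot\cdot$ is strict on $E_j$
for all large $M$, and agrees with $\psi$ on $E_{j-1}^2$. Consequently, strict
mappings exist on each $E_j$, and each of them has a positive definite
extension from $E_j^2$ to $\sfr$.
\end{lem}

\begin{proof}
On the finite dimensional space $N_j^m$, the form of $\psi$ is positive
definite on the kernel $N_{j-1}^m$ of the nonnegative form of
$\delta_j\is\cdot\cdot$. This and Lemma \ref{delta}\,(b) give the first
assertion. For the second, iterate the first, starting from $\psi=0$ on $E_0$
or from a canonical extension. The value at each point changes only finitely
many times.
\end{proof}

\begin{lem}\label{supp}
Let $\sfr$ be semiperfect and $t\in\sfr$.
\begin{enumerate}
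\item[(a)] If $t\Ge0$ on $\xfr$, then $t$ is a Hermitian square.
\item[(b)] If $D$ is a finite set of Hermitian squares and
$|t|\Le\sum_{a\in D}a$, then $t\in H(D)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a chain through $H(D)$, with any finite $D$ in (a). Let
$\lambda=1_{F_t}|_B$. Thus $\lambda(b)=1$ if $|bt|=|t|$, and $\lambda(b)=0$
otherwise. Let $\theta_0$ be the canonical extension of the function
$bt\mapsto\lambda(b)$ on $Bt$. If $\theta_0(s)\ne0$, then $bs=b't$ with
$b,b'\in B_\lambda$, and so $t=\bar b'bs\in Bs$. Hence
$\theta(s)=\theta_0(s)+\theta_0(\bar s)$ is covariant and Hermitian, satisfies
$\theta(t)\Ge1$, and vanishes on every symmetric invariant set not containing
$t$.

Let $j$ be the first index with $t\in E_j^2$. Fix a covariant Hermitian scalar
function $\psi$ on $\sfr$ which is strict on $E_{j-1}$. By Lemma \ref{step},
for each $R\in\rbb$ there is a positive definite function $\psi_R$ equal to
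$\psi+R\theta+M_R\delta_j$ on $E_j^2$, with some $M_R>0$. It agrees with
$\psi$ on $E_{j-1}^2$, and it has a representing measure.

(a) Suppose $t\Ge0$ is not a Hermitian square. Then $\delta_j(t)=0$, because
$bt=a_j$ with $b\in B_\lambda$ would give $t=|bt|=a_j$. So $\psi_R(t)<0$ for
very negative $R$, which is impossible.

(b) Suppose $t\notin H(D)^2$. Then $D\subset H(D)^2\subset E_{j-1}^2$, so
$|\psi_R(t)|\Le\sum_{a\in D}\psi(a)$ for all $R$. But $\delta_j\Ge0$, and
hence $\RE\psi_R(t)\to\infty$ as $R\to\infty$.
\end{proof}

\begin{thm}\label{pos}
Let $\sfr$ be finitely generated and operator semiperfect. Let $p$ be an
$m\times m$ matrix over $\pcal$ which is nonnegative on $\xfr$, and let $w$ be
the sum of the Hermitian squares occurring in $p$. Then
\[
p+\eta wI\succcurlyeq0\qquad\text{for every }\eta>0 .
\]
For $m=1$ it suffices that $\sfr$ be finitely generated and semiperfect.
\end{thm}

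\begin{proof}
Assume $p\ne0$. Let $D$ be the set of Hermitian squares occurring in $p$, and
put $H=H(D)$. Apply Lemma \ref{newton}\,(b) to the functions
$\sum p_{kl}\zeta_k\bar\zeta_l$, $\zeta\in\cbb^m$. Together with Lemma
\ref{supp}\,(a), this shows that $|t|\Le w$ for every $t$ occurring in $p$. By
Lemma \ref{supp}\,(b), $p$ belongs to the real space $\mathcal E$ of Hermitian
$m\times m$ matrices over $\pcal_{H^2}$. By \eqref{amgm}, $wI$ is an order
unit for the cone $\ccal=\{q\in\mathcal E\colon q\succcurlyeq0\}$.

Suppose $p+\eta wI\notin\ccal$. The functionals $L$ on $\mathcal E$ with
$L\Ge0$ on $\ccal$ and $L(wI)=1$ form a compact convex set in the topology of
pointwise convergence. By the Hahn--Banach and Krein--Milman theorems, it has
an extreme point $L$ with $L(p)<0$.

Let $g=\RE(\zeta b)$ with $b\in B$ and $|\zeta|=1$. Since $H$ is invariant and
\[
2(1\pm g)=|1\pm\zeta b|^2+(1-|b|^2)^2,
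\]
both functionals $q\mapsto L((1\pm g)q)$ are nonnegative on $\ccal$. Their sum
is $2L$, so they are multiples of $L$. After complexifying we obtain
$L(bq)=\lambda(b)L(q)$ with scalars $\lambda(b)$, and $\lambda$ is necessarily
a character of $B$. Thus $L(q)=\sum\psi(q_{kl})(e_k,e_l)$ for a covariant
Hermitian mapping $\psi$ on $H^2$ whose form is nonnegative.

Take a chain through $H$ and a mapping $\omega$ which is strict on $H$. For
$\tau>0$ the mapping $\psi+\tau\omega$ is strict on $H$. By Lemma \ref{step},
it has a positive definite extension to $\sfr$. This extension is a moment
mapping, so $\sum(\psi+\tau\omega)(p_{kl})(e_k,e_l)\Ge0$. Letting $\tau\to0$
gives $L(p)\Ge0$, a contradiction.
\end{proof}

\subsection{Criteria for extendibility}
We can now state the main result.

\begin{thm}\label{main}
Let $\sfr$ be a finitely generated operator semiperfect $*$-semigroup whose
characters separate points, and let $T$ be any nonempty subset of $\sfr$.
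\begin{enumerate}
\item[(a)] Conditions {\rm(iii)} and {\rm(iv)} are equivalent for every
$\dcal$ and every $\varPhi\colon T\to\scal(\dcal)$.
\item[(b)] Conditions {\rm(i)--(iv)} are equivalent for every $\dcal$ and
every $\varPhi\colon T\to\scal(\dcal)$ if and only if $T$ is admissible.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Assume (iv), and let $p$ be a nonnegative matrix over $\pcal_T$. The
function $w$ of Theorem \ref{pos} belongs to $\pcal_T$. So \eqref{cp} holds
for $p+\eta wI$, and we let $\eta\to0$.

(b) Positive definite mappings on $\sfr$ coincide with moment mappings. By
Theorem \ref{rh}, the implication (iii)$\Rightarrow$(i) therefore holds for
all $\varPhi$ exactly when $T$ is admissible. Now use (a).
\end{proof}

If $\sfr$ is only semiperfect, the same proof gives (a) and the ``if'' part of
(b) for scalar functions. For finitely generated semigroups this improves
\cite[Theorem 15]{css}. The next example shows that finite generation cannot
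be omitted.

\begin{exa}\label{inf}
Let $\sfr=\{0\}\cup(\mathbb Q\cap[1,\infty))$, with addition and the identity
involution. By \cite{ns}, every positive definite function on $\sfr$ has a
unique Radon representing measure. Polarization then shows that $\sfr$ is
operator semiperfect. Let $T=\{1\}$. Every character satisfies
$\chi(1)^3=\chi(3/2)^2$, so $\chi(1)\Ge0$. On the other hand, the smallest
element occurring in a nonzero sum of squares is twice a member of $\sfr$, so
$\pcal_T$ contains no such sum. Hence the function $\varphi(1)=-1$ satisfies
(iv) but not (iii).
\end{exa}

\section*{\sc Applications}
\subsection{Truncated moment problems}
Let $\zfr=\zbb^2$ and $\nfr_+=\{(m,n)\in\zbb^2\colon m+n\Ge0\}$, with
involution $(m,n)^*=(n,m)$. Both semigroups are finitely generated and
operator semiperfect \cite{ss1}. Their characters without zeros are
$(m,n)\mapsto z^m\bar z^n$, $z\ne0$. For $T\subset\zbb_+^2\subset\nfr_+$,
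condition (ii) is the truncated complex moment problem. For $\zfr$ it is the
two-sided one.

\begin{cor}\label{complex}
Let $T$ be a nonempty subset of $\nfr_+$ or of $\zfr$, and put
$\varDelta=\{n\colon(n,n)\in T\}$. Conditions {\rm(i)--(iv)} are equivalent
for all mappings on $T$ if and only if $T$ is symmetric and one of the
following holds{\rm:}
\begin{enumerate}
\item[(a)] $T\subset\{(m,n)\colon m+n=2k\}$ for some $k\in\varDelta$,
\item[(b)] in the case of $\nfr_+$, $\varDelta$ is infinite and contains
$0${\rm;} in the case of $\zfr$, $\varDelta$ is unbounded above and below.
\end{enumerate}
\end{cor}

\begin{proof}
The set $T_+$ is the diagonal part of $T$. For the whole semigroup we can take
$\ell(m,n)=m+n$, with cone $[0,\infty)$ or $\rbb$. Then \eqref{adm} says (a)
if $\ell(T)$ is a single point, and (b) otherwise. The only proper face is
$F_0=\{m+n=0\}\subset\nfr_+$, for which \eqref{adm} says that $(0,0)\in T$. If
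$T\subset F_0$, then only $F_0$ is essential, and we get (a) with $k=0$. In
all other cases the whole semigroup is essential, and $F_0$ adds no condition.
\end{proof}

Thus the whole diagonal, required in \cite[Theorems 20 and 40]{css}, may be
replaced by any part of it satisfying (b).

Theorem \ref{rh} also applies to $\zbb_+^d$ with the identity involution,
which is not semiperfect for $d\Ge2$. Let $0\in T\subset\zbb_+^d$. Then every
completely positive mapping on $T$ is represented by a semispectral measure on
$\rbb^d$ with all moments finite if and only if
\[
\conv(T\cap2\zbb_+^d)=[0,\infty)^d\cap\lin T .
\]
Indeed, this is \eqref{adm} for the smallest face containing $T$. The
conditions for smaller faces follow by intersecting with faces of
$[0,\infty)^d$.

\subsection{Approximation}
Theorem \ref{pos} removes the assumptions on $T$ from the density results
\cite[Propositions 36, 38 and 41]{css}, and provides the explicit approximants
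$p+\eta w$. It was asked in \cite{css} whether, for $\nfr_+$, nonnegative
polynomials are themselves sums of squares. The answer is affirmative, as a
short consequence of a theorem of Scheiderer and Wenzel. For matrices,
however, the perturbation is needed. So Theorem \ref{main}\,(a) does not come
from an equality of cones, even for $\nfr_+$. The example below is modelled on
Parimala's unimodular forms over $\rbb[x,y]$ \cite{par}.

\begin{pro}\label{sharp}
Let $\sfr=\nfr_+$.
\begin{enumerate}
\item[(a)] Every nonnegative $p\in\pcal$ satisfies $p\succcurlyeq0$.
\item[(b)] There is a $2\times2$ matrix $p$ over $\pcal$, positive definite on
$\xfr$ and with $\det p=1$, which does not satisfy $p\succcurlyeq0$.
\end{enumerate}
\end{pro}

\begin{proof}
Write $z=ru$ with $r\in\rbb$ and $u\in\tbb$. Then $\pcal$ becomes the algebra
of those polynomials in $r,u,u^{-1}$ which are even under
$(r,u)\mapsto(-r,-u)$.

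(a) By \cite{sw}, every polynomial nonnegative on the cylinder
$\rbb\times\tbb$ is a sum of squares of real polynomial functions on it. Write
$p=\sum q_j^2$, and split $q_j$ into its even part $q_j'$ and odd part
$q_j''$. Taking even parts gives $p=\sum(|q_j'|^2+|uq_j''|^2)$, with
$q_j',uq_j''\in\pcal$.

(b) For real variables $x,y$ put $\alpha=(1+\I x)/2$, $\beta=(1-\I x)/2$,
$h=\alpha\beta$ and
\[
G=\begin{bmatrix}1&-\beta y\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\\alpha y&1\end{bmatrix}
\begin{bmatrix}\alpha&-1\\\beta&1\end{bmatrix},\qquad
W=G\diag(1,h),\qquad p=h^{-1}W^*W .
\]
We have $\det G=1$. The first column $v$ of $G$ equals $(1,y)^{\mathsf T}$ at
$x=-\I$ and $(-y,1)^{\mathsf T}$ at $x=\I$. So the polynomial $v^*v$ vanishes
at $x=\pm\I$ and is divisible by $h$. Hence $p$ has polynomial entries. It is
positive definite on $\rbb^2$, and $\det p=1$. Now substitute $x=\RE u^2$ and
$y=r^2$.

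Suppose $p=\sum q_j^*q_j$ with rows $q_j$ over $\pcal$. The rows
\[
g_j=hq_jW^{-1}=q_j\diag(h,1)G^{-1}
\]
have entries in $\pcal$ and satisfy $\sum g_j^*g_j=hI$. Being bounded, they
are Laurent polynomials in $u$ alone. Since $g_jW=hq_j$, the polynomial $g_jv$
is divisible by $h$. By the formulas for $v$ at $x=\pm\I$, the row $g_j$
vanishes at every zero of $h$ in $\cbb\setminus\{0\}$. The set of these zeros
is invariant under $u\mapsto1/\bar u$, so the Laurent polynomial $g_j^*$
vanishes there too. Thus all zeros of $h$ are multiple. But
$16u^4h=u^8+6u^4+1$ has simple zeros.
\end{proof}

Under our substitution $1-x^2$ becomes $(\IM u^2)^2$. So $p(x,y)$ is not of
the form $\sigma_0+(1-x^2)\sigma_1$ with $\sigma_0,\sigma_1$ sums of Hermitian
squares of polynomial matrices. Marshall's theorem \cite{mar}, which gives
such a representation for every scalar polynomial nonnegative on
$[-1,1]\times\rbb$, therefore fails for Hermitian $2\times2$ matrices. By
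contrast, Dritschel, Klep, McCullough and Vol\v ci\v c \cite{dkmv} recently
proved that nonnegative matrix polynomials do factor on compact nonsingular
real surfaces.

\subsection{Concluding remarks}
Two questions are left open. For semigroups which are not finitely generated,
Theorem \ref{gen} describes the sets containing $\varepsilon$ such that
(i)--(iv) are equivalent on all their symmetric supersets, but we have no
criterion for an individual set. Secondly, necessity in Theorem \ref{main}\,(b)
is proved in the setting of \cite[Theorem 14]{css}, where $\dcal$ is
arbitrary, and the proof uses infinite dimensional spaces. We do not claim
that admissibility is necessary when only scalar functions are considered.

\end{document}
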